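\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\def\ee{\varepsilon}
\def\R{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{Convex Bernoulli billiards in every dimension:\\ rounded cubes and invariant cones.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The billiard in a convex domain can be isomorphic to a sequence of independent trials. This {\em Bernoulli property} is classical for the stadium, and was established for three-dimensional convex tables in [L.A.~Bunimovich, G.~Del Magno, Semi-focusing billiards: ergodicity, {\em Ergod. Th. Dynam. Sys.}~28(5), 2008]. Here we prove it, for both the billiard map and the billiard flow, for explicit convex tables in every dimension $d$. Each table is a cube with $d-1$ of its codimension-two faces rounded by quarter cylinders. We first find a quadratic function of tangent vectors that is convex in time. This provides an invariant cone and limits the cutting of invariant manifolds by singularities. We then prove local ergodicity by showing that the ergodic components have zero perimeter near any orbit that meets every cylinder. Finally we deal with the remaining orbits by delaying one group of coordinates relative to the other.
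\end{abstract}

\section{Introduction}
\label{sec:intro}

The walls of a convex billiard table do not disperse nearby trajectories. Such a billiard can nevertheless be chaotic, because a focused beam spreads out again once it has passed its focal point. In the plane this mechanism is well understood \cite{ChMa06,Wo86}. Bunimovich \cite{Bu79} used it to prove that the stadium is ergodic, and Fan and Hasselblatt \cite{FaHa26} recently obtained strictly convex planar tables with the Bernoulli property.

In higher dimensions a beam is focused by different amounts in different directions, and much less is known. Wojtkowski \cite{Wo90} showed that hemispherical walls can support linearly stable periodic orbits even when they are far apart. Bunimovich and Rehacek \cite{BuRe98} constructed ergodic tables from flat walls and small spherical caps, but these tables are not convex.

For convex tables, Papenbrock \cite{Pa00} proposed a box in $\R^3$ with two perpendicular half-cylinders attached. Bunimovich and Del Magno proved that tables of this type are hyperbolic \cite{BuDe06} and Bernoulli \cite{BuDe08}. This answered, in dimension three, the long-standing question of whether convex ergodic billiards exist beyond the plane. Wojtkowski \cite{Wo07} placed the hyperbolicity of Papenbrock's table in a more general construction, in which tables that share a coordinate are combined into a twisted Cartesian product. Gilbert and Sanders \cite{GiSa11} studied cylinders cut by oblique planes and found both stable and chaotic regimes. To our knowledge no hyperbolic convex billiard in dimension four or more has been shown to be ergodic.

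In this paper we prove that convex Bernoulli billiards exist in every dimension. Given $d \ge 2$ and $L > 4$, our table is
\begin{equation}
\Omega = \left\{ x \in [0,L]^d \,\middle|\, |p_i^+| \le 1 \text{ for } i = 1,\ldots,d-1 \right\}, \quad
p_i = (x_i - L + 1,\, 1 - x_{i+1}),
\label{eq:Omega}
\end{equation}
where $p_i^+$ is the componentwise positive part of $p_i$ and $|\cdot|$ is the Euclidean norm. Thus $\Omega$ is a cube in which each face $\{ x_i = L,\, x_{i+1} = 0 \}$ has been rounded with radius one. The billiard can be viewed as a chain of $d$ particles, each confined to an interval, in which neighbours exchange energy. This table is a twisted product in the spirit of \cite{Wo07}, and we claim no novelty for the design or for its hyperbolicity. What is new is ergodicity and the Bernoulli property.

Our strategy descends from the local ergodic theorem of Sinai and Chernov \cite{SiCh87}, as developed in \cite{DeMa13,KrSi90,LiWo95}. From these works we take the tail bound and the alignment of singularities, and as in \cite{BaCh02} we exploit the fact that the walls are algebraic. Our treatment of neutral vectors, and of orbits along which the chain splits, is modelled on that of hard balls \cite{BuLi92,Si92}. However, we prove the local ergodic theorem that we need directly. It applies regardless of how often an orbit hits a singularity, and this allows us to avoid an induction on $d$.

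The main results are stated in \S\ref{sec:main}. In \S\ref{sec:sufficient} we show that typical orbits, including typical singular orbits, meet every cylinder. In \S\ref{sec:cone} we construct the convex function and the invariant cone, and in \S\ref{sec:manifolds} we deduce hyperbolicity. The size of the invariant manifolds is estimated in \S\ref{sec:size}, and local ergodicity is proved in \S\ref{sec:local}. We complete the proofs in \S\ref{sec:global} and end with some remarks in \S\ref{sec:conc}.

\section{Preliminaries and main results}
\label{sec:main}

Throughout the paper $n = d-1$, and $c$ and $C$ denote positive constants that may change from line to line. We write $\Omega_d$ for $\Omega$ when the dimension matters, and set $\Omega_1 = [0,L]$. For $\xi \in \R^d$ let $\xi_{[i]} = (\xi_i,-\xi_{i+1})$, so that $\dot{p}_i = v_{[i]}$ for a particle with velocity $v$.

\subsubsection*{The faces and edges of the table}

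The table is convex because each $|p_i^+|$ is a convex function of $x$. Its boundary is the union of $d+1$ {\em faces} of class $C^1$, namely the subsets
\[
H_0 = \{ x_1 = 0 \}, \qquad H_i = \{ |p_i^+| = 1 \} \quad (1 \le i \le d-1), \qquad H_d = \{ x_d = L \}.
\]
For $1 \le i \le d-1$ let $Z_i$ be the part of $H_i$ on which both components of $p_i$ are positive. We call $Z_i$ a {\em cylinder}. The rest of $H_i$ consists of the flat walls $x_i = L$ and $x_{i+1} = 0$. The outward normal $\nu$ of $H_i$ has $\nu_{[i]} = p_i^+$ and no other non-zero components. Consequently distinct faces meet orthogonally, and we have the following rule.
\begin{itemize}
\item[(R)] The component $v_j$ can decrease only at a collision with $H_j$ at which $x_j > L-1$, and can increase only at a collision with $H_{j-1}$ at which $x_j < 1$.
\end{itemize}
Since $L > 4$,
\begin{equation}
|p_i| \le 1 \quad \text{implies} \quad x_i \ge L-2 > 2 \quad \text{and} \quad x_{i+1} \le 2 < L-2.
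\label{eq:separation}
\end{equation}
Thus at any point the pairs $\{ i,i+1 \}$ with $|p_i| \le 1$ are disjoint, and such a pair is affected by no face other than $H_i$.

Let $\Gamma$ be the set of points that belong to the closures of two or more smooth walls. It is a finite union of compact pieces of smooth codimension-two manifolds, which we call {\em edges}. An edge is either a {\em junction}, given by $p_i = (1,0)$ or $p_i = (0,1)$, or is given by two equations of the form $x_j = 0$, $x_j = L$ or $|p_i| = 1$ in disjoint sets of coordinates.

\subsubsection*{The billiard flow}

The phase space is $M = \Omega \times S^{d-1}$, with normalised Liouville measure $\mu$. A point $z = (x,v)$ is {\em interior} if $x \notin \partial \Omega$, and {\em tangent} if $v$ is tangent to a face containing $x$. We only consider orbits of non-tangent points. If the particle hits several faces at once we apply all of the corresponding reflections, which commute. We write $\Phi^t$ for the resulting flow.

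\begin{lemma}
The orbit of a non-tangent point is defined for all time, is never tangent, and has finitely many collisions in any bounded time interval. Between two interior points of the orbit, all sufficiently close orbits have the same number of collisions with each face, at nearby times. The position $x(t)$ depends continuously on the initial point, as does $v(t)$ when $x(t) \notin \partial \Omega$.
\label{le:flow}
\end{lemma}

\begin{proof}
By (R), between collisions with $H_i$ both components of $p_i$ are convex functions of $t$, hence so is $|p_i^+|^2$. This function starts below $1$, so it can only reach $1$ with positive derivative. Thus collisions with $H_i$ are transverse, and the same reasoning applies to $H_0$ and $H_d$.

Near any boundary point the faces through that point involve disjoint sets of coordinates. So locally the motion is a product of free motion, billiards on half-lines, and billiards in the planar region $|p^+| \le 1$. In this region an orbit hits each straight side at most once, and successive collisions with the arc are equally spaced. Hence collisions do not accumulate. The remaining claims hold in each factor by transversality.
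\end{proof}

Let $F$ be the billiard map. It sends one collision to the next and preserves the measure induced by $\mu$. Although the flow is continuous, $F$ is in general not smooth at orbits that meet $\Gamma$.

\subsubsection*{The Bernoulli property}

A measure-preserving map is {\em Bernoulli} if it is isomorphic to a Bernoulli shift, and a flow is Bernoulli if its time-$t$ map is Bernoulli for every $t \ne 0$.

\begin{theorem}
Suppose $d \ge 2$ and $L > 4$. Then the billiard map of \eqref{eq:Omega} is Bernoulli, and all $2d-2$ of its Lyapunov exponents are non-zero almost everywhere.
\label{th:map}
\end{theorem}

\begin{theorem}
Suppose $d \ge 2$ and $L > 4$. Then the billiard flow of \eqref{eq:Omega} is Bernoulli.
\label{th:flow}
\end{theorem}

In particular the map and the flow are ergodic, are mixing of all orders, and have positive entropy. No values of $L > 4$ are excluded. Since $\frac{1}{L} \Omega$ converges to the unit cube as $L \to \infty$, in any dimension the integrable billiard in a cube can be made Bernoulli by an arbitrarily small convex perturbation in the Hausdorff metric.

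\section{Sufficient orbits}
\label{sec:sufficient}

\begin{definition}
An orbit, and any point on it, is said to be
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item {\em admissible} if no coordinate $x_j$ is constant along the orbit, and
\item {\em sufficient} if the orbit meets each of $Z_1,\ldots,Z_{d-1}$ at some time $t \in \R$.
\end{enumerate}
\end{definition}

Sufficient orbits are admissible, and both properties are open by Lemma \ref{le:flow}. Let $G$ be the set of sufficient interior points. Let $\sigma$ be the measure on $\Gamma \times S^{d-1} \subset M$ given by the product of $(d-2)$-dimensional volume and the uniform measure. The second half of the following result plays the role of the Sinai--Chernov ansatz.

\begin{proposition}
Almost every point is sufficient, both with respect to $\mu$ and with respect to $\sigma$.
\label{pr:sufficient}
\end{proposition}

We first show that a moving coordinate cannot come to rest permanently.

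\begin{lemma}
Consider any orbit in $\Omega_k$, where $k \ge 1$. If $x_1$ is not constant then $x_1 = 0$ at arbitrarily large times. If $x_k$ is not constant then $x_k = L$ at arbitrarily large times.
\label{le:recurrence}
\end{lemma}

\begin{proof}
We claim that if $v_j > 0$ at some time then $v_j < 0$ at a later time. For $j = k$ this is immediate from (R), because $x_k$ must reach $L$. Let $j < k$, assume the claim for $j+1$, and suppose for a contradiction that $v_j$ is positive at some time and non-negative thereafter.

By (R) there is a time at which $v_j > 0$ and $x_j = L-1+\ee$ with $\ee > 0$. Since $x_j \le L$ there is a later collision with $H_j$. Every such collision occurs on $Z_j$, because $x_j > L-1$ and a collision with the wall $x_j = L$ would make $v_j$ negative. At such a collision write $p_j = (a,b)$, so that $a \ge \ee$, $b > 0$, and $a^2 + b^2 = 1$. Just after it we have $a v_j - b v_{j+1} < 0$, thus $v_{j+1} > 0$.

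By hypothesis $v_{j+1}$ later becomes negative, and by (R) this happens with $x_{j+1} > L-1$. The coordinate $x_{j+1}$ then travels from $L-1$ to below $1$ with constant velocity $-u$, until there is another collision with $Z_j$. During this trip $v_j$ has a constant value $w \ge 0$. Just after the new collision, at $(a,b)$ say,
\[
0 \le v_j = (1 - 2a^2) w - 2abu.
\]
This forces $a^2 < \frac{1}{2}$, so $b > \frac{1}{2}$, and hence $w \ge 2abu \ge \ee u$. The trip lasts at least $\frac{L-2}{u}$, so during it $x_j$ increases by at least $\ee (L-2)$. The argument can be repeated indefinitely, which contradicts $x_j \le L$. This proves the claim.

If $v_1 < 0$ then by (R) the coordinate $x_1$ reaches $0$, where $v_1$ becomes positive. Together with the claim this gives the first statement. The second follows from the symmetry $x_j \mapsto L - x_{k+1-j}$ of $\Omega_k$.
\end{proof}

Fix $i$. Omitting the $i^{\rm th}$ inequality from \eqref{eq:Omega} gives the larger table $\Omega_i \times \Omega_{d-i}$. We write $z = (z',z'')$ accordingly, and refer to orbits of this table as {\em product orbits}. An orbit in $\Omega$ that misses $Z_i$ is a product orbit.

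Let $t'_1 < t'_2 < \cdots$ be the positive times at which the orbit of $z'$ has $x_i = L$, and let $t''_1 < t''_2 < \cdots$ be the positive times at which the orbit of $z''$ has $x_{i+1} = 0$. By Lemma \ref{le:recurrence} these sequences are infinite unless $x_i$ or $x_{i+1}$ is constant. We say $z'$ is {\em steady} if $t'_k / k$ has a limit in $(0,\infty)$, and similarly for $z''$. Steadiness is unaffected by moving along an orbit or by rescaling the speed. By the ergodic theorem, applied to the return map of the relevant wall, almost every point of each factor is steady.

\begin{proof}[Proof of Proposition \ref{pr:sufficient}]
We show that almost no orbit misses $Z_i$. Speed is irrelevant, so we may replace $S^{d-1}$ by $\R^d$ with Lebesgue measure. We may assume that $x \notin Z_i$ and that $v_i, v_{i+1} \ne 0$. Since reflections preserve measure, we may also assume that $v$ points strictly into $\Omega$.

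For almost every such point at least one of $z'$ and $z''$ is steady. For $\mu$ this is clear. For $\sigma$, note that up to a null set $\Gamma \setminus Z_i$ is locally a product of submanifolds of the two factors, with codimensions adding to two. So in one factor the position ranges over an open set or a wall. A wall gives a cross-section of the flow, so in either case almost every point of that factor is steady.

Suppose $z' = (x',v')$ is steady (the other case is symmetric). Its orbit has $x_i > L-1$ at all times in the disjoint union $E = \bigcup_k \big[ t'_k, t'_k + |v'|^{-1} \big)$, and $E$ has an asymptotic density $\beta > 0$. Let $\Lambda$ be the set of $\lambda > 0$ for which the orbit of $(x,\lambda v',v'')$ misses $Z_i$. This orbit has $x_{i+1} = 0$ at time $t''_l$, and in $\Omega$ this requires $x_i \le L-1$. Hence $\lambda t''_l \notin E$ for all $\lambda \in \Lambda$ and all $l$. Letting $l \to \infty$, we find that $\Lambda$ occupies at most a proportion $1 - \beta$ of any interval. So $\Lambda$ is null by the Lebesgue density theorem, and the result follows from Fubini's theorem.
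\end{proof}

\section{A convex function and an invariant cone}
\label{sec:cone}

Throughout this section orbits are admissible. By \eqref{eq:separation} this implies $v_{[i]} \ne 0$ whenever $|p_i| \le 1$, as otherwise $p_i$ would be constant.

A {\em Jacobi field} $\zeta = (\xi,\eta)$ describes an infinitesimal variation of $(x,v)$. Between collisions $\dot{\xi} = \eta$ and $\dot{\eta} = 0$. At a collision with a flat wall $x_j = {\rm const}$, away from the junctions, $\xi_j$ and $\eta_j$ change sign. A collision with the closure of $Z_i$ affects only $\xi_{[i]}$ and $\eta_{[i]}$. Let $A$ and $J$ be the components of $\xi_{[i]}$ along and across $v_{[i]}$, in an orthonormal frame that is reflected at the collision. The components of $\eta_{[i]}$ are then $\dot{A}$ and $\dot{J}$. The quantities $A$, $\dot{A}$, and $J$ are unchanged by the collision, and the mirror equation \cite{ChMa06} gives
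\begin{equation}
\dot{J}_{\rm out} = \dot{J}_{\rm in} - \frac{2 \kappa J}{\tau}, \qquad
\tau = \frac{|\langle p_i, v_{[i]} \rangle|}{|v_{[i]}|^2},
\label{eq:mirror}
\end{equation}
where $\kappa$ is the curvature. On $Z_i$ we have $\kappa = 1$. At a junction we allow either $\kappa = 0$ or $\kappa = 1$, so that limits of Jacobi fields are Jacobi fields.

A Jacobi field is {\em normal} if $\xi$ and $\eta$ are orthogonal to $v$. This property is preserved in time, as is the symplectic form $\omega(\zeta,\tilde{\zeta}) = \langle \eta,\tilde{\xi} \rangle - \langle \xi,\tilde{\eta} \rangle$. Define
\begin{equation}
P = |\xi|^2 + \sum_{i \,:\, |p_i| < 1} \frac{1 - |p_i|^2}{|v_{[i]}|^2} \,|\eta_{[i]}|^2,
\label{eq:P}
\end{equation}
and let $Q$ be half the right derivative of $P$ with respect to $t$. When no $|p_i|$ equals $1$,
\begin{equation}
Q = \langle \xi,\eta \rangle - \sum_{i \,:\, |p_i| < 1} \frac{\langle p_i, v_{[i]} \rangle}{|v_{[i]}|^2} \,|\eta_{[i]}|^2.
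\label{eq:Q}
\end{equation}
So $Q$ is the usual form $\langle \xi,\eta \rangle$, except that a pair inside its disc is evaluated at the midpoint of its chord, as in the planar theory \cite{Wo86}. Notice $|\xi|^2 \le P$. On compact sets of admissible points we also have $P, |Q| \le C |\zeta|^2$.

\begin{lemma}
For any Jacobi field, $P$ is a convex function of $t$.
\label{le:convex}
\end{lemma}

\begin{proof}
The function $P$ is continuous because $|\xi|$ is continuous and $\eta_{[i]}$ does not jump while $|p_i| < 1$. Call an index $j$ {\em free} if it belongs to no pair $\{ i,i+1 \}$ with $|p_i| \le 1$. These pairs are disjoint, so away from a discrete set of times
\begin{equation}
\dot{Q} = \sum_{j \text{ free}} \eta_j^2 \ge 0.
\label{eq:Qdot}
\end{equation}
It remains to check the jumps of $Q$. Simultaneous events involve disjoint coordinates so can be treated separately. A collision with a flat wall away from the junctions leaves $Q$ unchanged. If $p_i$ enters or leaves the unit disc without a collision, then $Q$ increases by $\tau |\eta_{[i]}|^2$. At a collision with the closure of $Z_i$, the coefficient of $|\eta_{[i]}|^2$ in \eqref{eq:Q} changes from $-\tau$ to $\tau$. So by \eqref{eq:mirror}, for either value of $\kappa$, the jump is
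\begin{equation}
-\frac{2 \kappa J^2}{\tau} + \tau \left( 2 \dot{A}^2 + \dot{J}_{\rm in}^2 + \dot{J}_{\rm out}^2 \right)
= 2 \tau \dot{A}^2 + \frac{\tau}{2} \left( \dot{J}_{\rm in} + \dot{J}_{\rm out} \right)^2,
\label{eq:jump}
\end{equation}
which is non-negative.
\end{proof}

Thus the cone $Q \ge 0$ is forward invariant, and on this cone $P$ is non-decreasing. We now show that along a sufficient orbit $Q$ strictly increases.

By an {\em encounter} of the $i^{\rm th}$ pair we mean a maximal time interval on which $|p_i| \le 1$. Encounters are bounded, because successive collision points advance around the circle by a fixed angle in $(0,\pi]$ and so must leave the quarter circle. We call a bounded open time interval {\em rich} if, for each $i$, it contains an entire encounter that includes a collision with $Z_i$. Every sufficient orbit has a rich interval.

\begin{lemma}
If $\zeta$ is a normal Jacobi field and $P$ is affine on a rich interval $I$, then $\zeta = 0$.
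\label{le:neutral}
\end{lemma}

\begin{proof}
We work within $I$. By \eqref{eq:Qdot}, $\eta_j = 0$ whenever $j$ is free. By \eqref{eq:jump}, $\dot{J}_{\rm out} = -\dot{J}_{\rm in}$ at each collision of an encounter, so $|\eta_{[i]}|$ is constant during the encounter. Since $I$ is rich, any encounter that meets $I$ has an endpoint in $I$. Just beyond this endpoint $i$ and $i+1$ are free, by \eqref{eq:separation}. Hence $\eta = 0$ throughout $I$.

By \eqref{eq:mirror}, $J = 0$ at every collision with $Z_i$. So on both sides of the collision $\xi_{[i]} = a v_{[i]}$ for a unique $a \in \R$, which we call its {\em advance}. Between consecutive collisions with $Z_{j-1} \cup Z_j$ (where $Z_0$ and $Z_d$ are empty), the pair $(\xi_j,v_j)$ changes only by a common sign. Hence these two collisions have the same advance provided $v_j \ne 0$ between them. This is certainly so if they occur on different cylinders, since then $x_j$ must move.

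Suppose two successive collisions with some $Z_i$ have different advances, and choose such a pair with the least time between them. After the first collision, $v_j \ne 0$ for some $j \in \{ i,i+1 \}$. Any intervening collisions with $Z_{j-1} \cup Z_j$ occur on the cylinder other than $Z_i$, and by minimality they have a common advance. Whether or not there are any, the previous paragraph shows that our two collisions have the same advance. This is a contradiction.

Thus each cylinder has a single advance. Neighbouring cylinders have equal advances, because some consecutive collisions with $Z_{j-1} \cup Z_j$ occur on different cylinders. Therefore $\xi = a v$ for a constant $a$, and $a = 0$ because $\zeta$ is normal.
\end{proof}

\begin{proposition}
Suppose $z_0 \in G$ has a rich interval $(t_-,t_+)$. Then there exists $c > 0$ such that
\begin{equation}
Q(t_+) - Q(t_-) \ge c |\zeta(0)|^2
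\label{eq:strict}
\end{equation}
for all normal Jacobi fields along all orbits that start sufficiently close to $z_0$.
\label{pr:strict}
\end{proposition}

\begin{proof}
If not, there exist $z_k \to z_0$ and normal fields $\zeta_k$ with $|\zeta_k(0)| = 1$ for which the left-hand side tends to zero. By Lemma \ref{le:flow} we can pass to a subsequence along which $\zeta_k(0)$ converges and the value of $\kappa$ at each of the finitely many relevant collisions is constant. Away from collision times, $\zeta_k$ then converges to a normal Jacobi field $\zeta \ne 0$ along the orbit of $z_0$. The order of nearly simultaneous collisions is irrelevant here, as they act on disjoint coordinates. For this field $P$ is affine on $(t_-,t_+)$, which contradicts Lemma \ref{le:neutral}.
\end{proof}

Let $K \subset G$ be compact. By covering $K$ with finitely many neighbourhoods and using the monotonicity of $Q$, we obtain $T_K, C_K > 0$ and $\theta_K < 1$ with the following property. If $\Phi^t z \in K$ and $\zeta$ is a normal Jacobi field along the orbit of $z$ with $Q(t - T_K) \ge 0$, then
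\begin{equation}
|\zeta(t)|^2 \le C_K \,Q(t + T_K), \qquad Q(t - T_K) \le \theta_K \,Q(t + T_K).
\label{eq:expansion}
\end{equation}
The second inequality follows from \eqref{eq:strict} and $Q(t - T_K) \le Q(t) \le C |\zeta(t)|^2$.

\section{Consequences of the invariant cone}
\label{sec:manifolds}

The map $F$ and the free flight time are semi-algebraic, and are analytic outside a semi-algebraic set of positive codimension. The $\ee$-neighbourhood of this set has measure $O(\ee)$. By the {\L}ojasiewicz inequality, first and second derivatives are bounded by a negative power of the distance to it. The same is true of $F^{-1}$, so $F$ satisfies the conditions of Katok and Strelcyn \cite{KaSt86}. Tangent vectors for $F$ correspond to normal Jacobi fields, and the next lemma is an instance of Wojtkowski's criterion \cite{Wo85}.

\begin{lemma}
All Lyapunov exponents of $F$ are non-zero almost everywhere.
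\label{le:hyperbolic}
\end{lemma}

\begin{proof}
By Proposition \ref{pr:sufficient} and the ergodic theorem, almost every orbit spends a positive proportion of time in some compact $K \subset G$, and has $O(t)$ collisions in $[0,t]$. The normal fields with $\eta(0) = 0$ form an $n$-dimensional space and have $Q(0) = 0$. For any non-zero field in this space $Q$ grows exponentially, by \eqref{eq:expansion}. Since $Q \le C |\zeta|^2$ on $K$, there are $n$ positive exponents. The other $n$ are negative because $F$ is symplectic.
\end{proof}

We can therefore use the following results of Pesin theory for maps with singularities \cite{KaSt86}. For the Bernoulli statement see also \cite{ChHa96,OrWe98}.
\begin{itemize}
\item[(P1)] Almost every collision $y$ has a local unstable manifold $V^u(y)$. This is an open $C^1$ disc of dimension $n$ through $y$ that depends measurably on $y$. Backward orbits of its points avoid $\Gamma$, and its points and tangent vectors are contracted exponentially by $F^{-1}$. Local stable manifolds have the same properties in forward time.
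\item[(P2)] Both families are absolutely continuous. Thus a null set meets almost every local manifold in a set of zero $n$-volume, and the points whose local manifolds cross a given transversal within a set of zero $n$-volume form a null set.
\item[(P3)] Up to a null set the space of collisions is partitioned into at most countably many sets of positive measure, the {\em Bernoulli components}. These are permuted by $F$, and each is preserved by a power of $F$ that is Bernoulli on it.
\end{itemize}
The {\em label} of an interior point is the Bernoulli component containing its most recent collision. Our aim is to show that almost all points have the same label.

Fix a sufficient orbit. On it choose an interior point $z_0 = (x^0,v^0)$ with $|p_i| \ne 1$ for all $i$, early enough that some interval $(0,t_+)$ is rich. Let $\Sigma$ be a small ball about $z_0$ in the $2n$-dimensional section $\langle x - x^0, v^0 \rangle = 0$, with closure contained in $G$. We identify a tangent vector $(\xi,\eta)$ of $\Sigma$ with the normal field that starts from $(\xi - \langle \xi,v \rangle v, \eta)$. Then $Q$ is a continuous quadratic form on $\Sigma$, and by \eqref{eq:Q} it has signature $(n,n)$.

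For almost every $z \in \Sigma$ and each $k \ge 1$, let $y_k$ be the $k^{\rm th}$ most recent collision of $z$. Consider the points of $\Sigma$ whose last $k$ collisions avoid $\Gamma$ and whose $k^{\rm th}$ most recent collision lies in $V^u(y_k)$. Let $W_k(z)$ be the connected component of this set that contains $z$. An {\em unstable disc} of $z$ is a connected open neighbourhood of $z$ in some $W_k(z)$. Stable discs are defined analogously.

The discs are Lagrangian, because $\omega$ is preserved while their tangent vectors are contracted. For a tangent vector of an unstable disc, (P1) and recurrence show that $Q(t) \to 0$ along a sequence $t \to -\infty$. Hence $Q \ge 0$ at all times. Likewise $Q \le 0$ at all times for stable discs, and then \eqref{eq:strict} gives $Q(0) \le -c |\zeta(0)|^2$.

Project $\Sigma$ to its tangent space at $z_0$ and choose linear coordinates $(u,s) \in \R^n \times \R^n$ in which $Q = |u|^2 - |s|^2$ at $z_0$. After shrinking $\Sigma$ and rescaling $u$, we obtain $\rho < 1$ such that
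\begin{equation}
|ds| \le \rho |du| \text{ on unstable discs}, \qquad |du| \le \rho |ds| \text{ on stable discs}.
\label{eq:slopes}
\end{equation}
Distances and the volume $|\cdot|$ on $\Sigma$ refer to these coordinates.

An unstable {\em $\delta$-disc} of $z$ is an unstable disc that is a graph over the ball $|u - u(z)| < \delta$, and similarly for stable discs. Let $c_0 = \frac{1 - \rho}{2}$. By \eqref{eq:slopes} and the contraction mapping theorem, an unstable graph and a stable graph of radius $\delta$ intersect whenever their centres are within $c_0 \delta$ of one another.

\begin{lemma}
Let $\mathcal{N} \subset \Sigma$ be null. For almost every pair $(z,\tilde{z}) \in \Sigma^2$, if an unstable disc of $z$ meets a stable disc of $\tilde{z}$, then they do so outside $\mathcal{N}$, and $z$ and $\tilde{z}$ have the same label.
\label{le:Hopf}
\end{lemma}

\begin{proof}
Intersections are transverse by \eqref{eq:slopes}. For almost every $z$, the set $\mathcal{N}$ has zero $n$-volume in every $W_k(z)$, by the first part of (P2). The second part then gives the first claim.

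The second claim is Hopf's argument. Enlarge $\mathcal{N}$ so that outside it, for every power of $F$, the forward and backward averages of all continuous functions exist and equal the averages over the ergodic component. These averages determine the label. By (P1) they agree at any two points outside $\mathcal{N}$ that lie on a common disc.
\end{proof}

\section{The size of the invariant manifolds}
\label{sec:size}

Let $D$ be an open ball about $z_0$ whose closure lies in $\Sigma$. Let $S_N^-$ and $S_N^+$ be the sets of points in the closure of $\Sigma$ whose orbits meet $\Gamma$ during $[-N,0]$ and $[0,N]$, respectively. In this section we prove the following tail bound.

\begin{proposition}
For any $\ee > 0$ there exists $N$ such that, for all sufficiently small $\delta > 0$, there is a set $R_\delta^u \subset D$ with $|R_\delta^u| \le \ee \delta$ and the following property. Every $z \in D \setminus R_\delta^u$ that is further than $2 \delta$ from $S_N^-$ has an unstable $\delta$-disc. The same holds for stable discs with $S_N^+$ and a set $R_\delta^s$.
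\label{pr:tail}
\end{proposition}

The two cases are identical up to a reversal of time, so we treat unstable discs. For almost every $z \in D$ let $0 = t_0 > t_1 > t_2 > \cdots$ be the times at which its backward orbit crosses $D$. The gaps between these times are bounded below.

Consider a $C^1$ curve of length at most $2 \delta$ that starts at $z$ and lies in an unstable disc of $z$. Move each of its points along the flow by the time $-\int \langle v,dx \rangle$, where the integral is taken along the curve from $z$. We obtain a curve $\gamma$ of length at most $C \delta$ whose tangent vectors are normal Jacobi fields with $Q \ge 0$. For $t \le 0$ let $\ell(t) = \int_\gamma |\xi(t)|$. This is the length of the curve of positions of $\Phi^t \gamma$.

\begin{lemma}
There exist $C > 0$ and $\theta < 1$, independent of $z$ and $\gamma$, such that the following hold.
\begin{enumerate}
\setlength{\itemsep}{0pt}
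\item[(i)] If $\delta$ is sufficiently small, then $\ell(t) \le C \theta^m \delta$ for all $m \ge 0$ and $t \le t_m$. Also $\Phi^{t_m} \gamma$ has length at most $C \theta^m \delta$ for all large $m$.
\item[(ii)] For any compact $K \subset G$ and $\ee_1 > 0$ there exists $N_1$ such that, for sufficiently small $\delta$, if $t \le -N_1$ and the orbit of $z$ meets $K$ during $[t,t+1]$, then $\ell(t) \le \ee_1 \delta$.
\end{enumerate}
\label{le:contraction}
\end{lemma}

\begin{proof}
Given a compact $K \subset G$, let $K' \subset G$ be a compact neighbourhood of $K$, and let $T = T_{K'}$. Suppose $\Phi^t z \in K$ with $t \le -T$. For as long as the curve $\Phi^t \gamma$ remains in $K'$, \eqref{eq:expansion} gives
\[
|\zeta(t)|^2 \le C_{K'} Q(t+T) \le C_{K'} Q(0) \le C \,C_{K'} |\zeta(0)|^2.
\]
So if $\delta$ is sufficiently small, depending only on $K$, the curve is too short to leave $K'$. That is, $\Phi^t \gamma \subset K'$.

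For (i) let $K$ be the closure of $D$. Then \eqref{eq:expansion} applies to every point of $\gamma$ at every time $t_j \le -T$. If $t_m \le -T$, then $[t_m + T,0]$ contains at least $cm - C$ disjoint intervals of the form $[t_j - T, t_j + T]$. Hence, for some $\theta < 1$,
\[
|\zeta(t_m)|^2 \le C Q(t_m + T) \le C \theta^{2m} |\zeta(0)|^2.
\]
For $t \le t_m$ we then have $|\xi(t)|^2 \le P(t) \le P(t_m) \le C \theta^{2m} |\zeta(0)|^2$, because $P$ is non-decreasing. If $t_m > -T$ then $m$ is bounded, and it suffices to use $P(t) \le P(0)$.

For (ii) suppose $\Phi^{t_*} z \in K$ with $t_* \in [t,t+1]$, and take $N_1 > T + 1$. Convexity and $P \ge 0$ give $P(0) \ge 2 |t_* + T| \,Q(t_* + T)$. Hence, with constants that now depend on $K$,
\[
|\xi(t)|^2 \le P(t_*) \le C |\zeta(t_*)|^2 \le C Q(t_* + T) \le \frac{C |\zeta(0)|^2}{N_1 - T - 1}.
\]
It remains to take $N_1$ large.
\end{proof}

\begin{lemma}
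Let $\delta$ be sufficiently small. For almost every $z \in D$ without an unstable $\delta$-disc, there is a half-open curve $\gamma$ as above such that the backward orbit of its limiting endpoint meets $\Gamma$.
\label{le:cut}
\end{lemma}

\begin{proof}
Let $z_m = \Phi^{t_m} z$. By recurrence there exists $r > 0$ such that, for infinitely many $m$, the closed intrinsic ball of radius $r$ about $z_m$ in $W_1(z_m)$ is compact. Choose such an $m$ so large that, by Lemma \ref{le:contraction}(i), every curve $\Phi^{t_m} \gamma$ projects along the flow to a curve in $\Sigma$ of length less than $r$. Let $y_k$ be the most recent collision of $z_m$.

By \eqref{eq:slopes} the projection $u : W_k(z) \to \R^n$ is a local diffeomorphism. If every radial segment from $u(z)$ of length less than $\delta$ lifts to $W_k(z)$, then the lifts form a $\delta$-disc. So some segment has a maximal half-open lift that cannot be extended. This lift has length at most $2 \delta$ and converges to a point $z_* \in \Sigma \setminus W_k(z)$. The corresponding curve through $z_m$ has length less than $r$, so it converges within $W_1(z_m)$. If the last $k$ collisions of $z_*$ avoided $\Gamma$ it would follow that $z_* \in W_k(z)$. Thus one of them occurs on $\Gamma$.
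\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:tail}]
Let $\Gamma_r \subset M$ be the set of points whose positions are within $r$ of $\Gamma$. Since the edges are smooth and of codimension two,
\begin{equation}
\mu(\Gamma_r) \le C r^2, \qquad \limsup_{r \to 0} \frac{\mu(\Gamma_r \cap B)}{r^2} \le C \sigma(B) \quad \text{for closed } B \subset M.
\label{eq:tube}
\end{equation}
For fixed $m$ the orbit segments $\{ \Phi^t z \,|\, t_{m+1} < t < t_m \}$, with $z \in D$, are disjoint. The flow preserves $\mu$, so for any measurable $B \subset M$,
\begin{equation}
\big| \{ z \in D \,|\, \text{the orbit spends time at least $r$ in $B$ during } (t_{m+1},t_m) \} \big| \le \frac{C \mu(B)}{r},
\label{eq:tower}
\end{equation}
where $C$ is independent of $m$.

Given $m_0$, let $\ee_1 = \theta^{m_0} / (m_0 + 1)$. For compact $K \subset G$, let $B_K$ be the complement in $M$ of the set of non-tangent points whose orbits meet the interior of $K$ during $(0,\frac{1}{2})$. This set is closed by Lemma \ref{le:flow}. As $K$ exhausts $G$, it decreases to the set of points that are not sufficient. So by Proposition \ref{pr:sufficient} we can choose $K$ with $\sigma(B_K) < \ee_1$. Take $N_1$ from Lemma \ref{le:contraction}(ii), and let $N = N_1 + 1$.

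Suppose $z$ is further than $2 \delta$ from $S_N^-$ and has no unstable $\delta$-disc. Ignoring a null set, Lemma \ref{le:cut} provides a time $t \le -N_1$ at which the position of $\Phi^t z$ is within $\ell(t)$ of $\Gamma$. Let $m$ be such that $t \in (t_{m+1},t_m)$. If $r \ge \ell(t)$ is small, then the orbit lies in $\Gamma_{2r}$ throughout $[t,t+r] \subset (t_{m+1},t_m)$. We apply \eqref{eq:tube} and \eqref{eq:tower} in three cases.

If $m > m_0$, we take $r = C \theta^m \delta$. Summing over $m$, these points $z$ lie in a set of volume at most $C \theta^{m_0} \delta$.

If $m \le m_0$ and the orbit meets $K$ during $[t,t+1]$, we take $r = \ee_1 \delta$. For each $m$ this gives volume at most $C \ee_1 \delta$.

If $m \le m_0$ and the orbit misses $K$ during $[t,t+1]$, we take $r = C \delta$. The orbit then lies in $\Gamma_{2r} \cap B_K$ throughout $[t,t+r]$. For each $m$, and sufficiently small $\delta$, this again gives volume at most $C \ee_1 \delta$.

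The total is at most $C \theta^{m_0} \delta$, where $C$ is independent of $m_0$ and $K$. This is less than $\ee \delta$ if $m_0$ is large.
\end{proof}

\section{Local ergodicity}
\label{sec:local}

\begin{proposition}
Almost all points of $D$ have the same label.
\label{pr:local}
\end{proposition}

To prove this we need to know how the singular sets are positioned relative to the cone. Let $S^\pm = \bigcup_N S_N^\pm$. By {\em area} we mean $(2n-1)$-dimensional Hausdorff measure.

\begin{lemma}
The sets $S_N^\pm$ are compact, semi-algebraic, and of dimension at most $2n-1$. Every $y \in S^-$ outside a set of zero area has the following properties.
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item[(i)] The point $y$ does not belong to $S^+$.
\item[(ii)] There is a smooth hypersurface $S$ through $y$ such that, for each sufficiently large $N$, the set $S_N^-$ coincides with $S$ near $y$.
\item[(iii)] The tangent space $T_y S$ contains no Lagrangian subspace on which $Q \le 0$.
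\end{enumerate}
The same holds with $S^-$ and $S^+$ interchanged and with $Q \ge 0$ in (iii).
\label{le:alignment}
\end{lemma}

\begin{proof}
By Lemma \ref{le:flow} the sets are compact, and the number of collisions during $[-N,N]$ is bounded on the closure of $\Sigma$. So the sets are semi-algebraic by the Tarski--Seidenberg theorem.

Let $y \in S^-$ and let $t_* < 0$ be the last time at which its backward orbit lies on an edge, say $\Gamma_0$. The rays leaving $\Gamma_0$ form a family of dimension $(d-2) + (d-1) = 2n-1$, which is smooth near the given ray because $v$ is not tangent to $\Gamma_0$. The flow carries this family to a smooth hypersurface in $\Sigma$ through $y$. Countably many such hypersurfaces account for all points of $S^-$, which gives the bound on dimension.

Just after time $t_*$, tangent vectors of the family have $\xi \in T \Gamma_0 + \R v$. Hence the $\omega$-orthogonal complement of its tangent space is spanned by the field $\chi$ that starts with $\xi = 0$ and with $\eta \ne 0$ orthogonal to $T \Gamma_0 + \R v$. The vector $\eta$ involves only coordinates that appear in the equations of $\Gamma_0$. By \eqref{eq:separation} none of these belongs to a pair with $|p_i| < 1$. So for $\chi$ we have $P(t_*) = 0$, while $P > 0$ just afterwards. By Lemma \ref{le:convex}, $Q(\chi) > 0$ at $y$. In the same way $Q(\chi) < 0$ for the hypersurfaces that account for $S^+$.

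At a point of $S^- \cap S^+$ the two hypersurfaces therefore have different tangent spaces, and this gives (i). A semi-algebraic set of dimension at most $2n-1$ is locally a smooth hypersurface outside a set of zero area. Nested hypersurfaces coincide locally, so we have (ii). Two hypersurfaces are tangent at almost every common point, so for almost every $y$ the space $T_y S$ is the $\omega$-orthogonal complement of $\chi$. Any Lagrangian subspace of this space contains $\chi$, which gives (iii).
\end{proof}

We also use De Giorgi's structure theorem \cite[\S 3.5]{AmFu00}. Suppose $f$ is an indicator function whose distributional gradient $\nabla f$ is a locally finite measure. Then $|\nabla f|$ is the restriction of area to a rectifiable set, the {\em reduced boundary}. At each point $y$ of this set, magnifications of $f$ converge in $L^1_{\rm loc}$ to the indicator of a half-space. For any smooth hypersurface $S$, this half-space is bounded by $T_y S$ at almost every such $y \in S$.

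\begin{proof}[Proof of Proposition \ref{pr:local}]
Let $f$ be the indicator function of the points of $D$ with a given label. It suffices to show that $\nabla f = 0$.

We first show that $\nabla f$ is a measure carried by $S^- \cup S^+$. Let $f_\delta$ be a mollification of $f$ at radius $c_0 \delta$. For any open $U$ with closure in $D$,
\[
\int_U |\nabla f_\delta| \le \frac{C}{\delta^{2n+1}} \int_U \int_{|\tilde{z} - z| < c_0 \delta} |f(z) - f(\tilde{z})| \,d\tilde{z} \,dz.
\]
By Lemma \ref{le:Hopf} the integrand vanishes for almost all pairs such that $z$ has an unstable $\delta$-disc and $\tilde{z}$ has a stable $\delta$-disc. So the right-hand side is at most $C / \delta$ times the volume of the points within $\delta$ of $U$ that lack one of these discs.

Take $\ee$ and $N$ as in Proposition \ref{pr:tail}. The $2 \delta$-neighbourhoods of the semi-algebraic sets $S_N^\pm$ have volume $O(\delta)$. Hence $\int_U |\nabla f_\delta|$ stays bounded as $\delta \to 0$, and $\nabla f$ is a locally finite measure. If the closure of $U$ misses $S_N^- \cup S_N^+$, the same estimate gives $|\nabla f|(U) \le C \ee$, with $C$ independent of $U$ and $\ee$. Since $\ee$ is arbitrary, $|\nabla f|$ is carried by $S^- \cup S^+$.

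Now suppose for a contradiction that $|\nabla f|(S^-) > 0$ (the case of $S^+$ is symmetric). Then there is a set $Y \subset D$ of positive area, contained in a compact piece of a smooth hypersurface, whose points satisfy Lemma \ref{le:alignment}(i)--(iii) and at which $f$ magnifies to a half-space bounded by $T_y S$. For $y \in Y$ let $\psi$ be the signed distance from the hyperplane $y + T_y S$, positive on the side where $f$ tends to $1$. The Lagrangian subspaces on which $Q \le 0$ form a compact set. So by (iii) there exists $b \in (0,\frac{1}{2})$ such that, near $y$, the gradient of $\psi$ along any stable disc has norm at least $2b$. By shrinking $Y$ we may assume that $b$ is independent of $y$.

Again take $\ee$ and $N$ as in Proposition \ref{pr:tail}. Let $\delta_1 = \frac{b \delta}{8}$ and $R_\delta = R_\delta^s \cup R_{\delta_1}^u$, and write $B(y,\delta)$ for the ball of radius $\delta$ about $y$. We claim that for each $y \in Y$ and all sufficiently small $\delta$,
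\begin{equation}
|R_\delta \cap B(y,\delta)| \ge c \delta^{2n},
\label{eq:lower}
\end{equation}
where $c > 0$ depends only on $b$, $c_0$, and $n$.

The function $f$ equals $1$ on about half of $B(y,\frac{b \delta}{4})$. If almost all of these points belong to $R_\delta^s$, then \eqref{eq:lower} holds. Otherwise, since $y \notin S_N^+$, a positive volume of them have stable $\delta$-discs. Choose one, $\tilde{z}$, such that the conclusion of Lemma \ref{le:Hopf} holds for almost every $z$. Follow the negative gradient of $\psi$ along its stable disc for a distance $\frac{\delta}{2}$. This leads to a point $y_1$ with
\[
|y_1 - y| \le \tfrac{3}{4} \delta, \qquad \psi(y_1) \le -\tfrac{3}{4} b \delta.
\]
The ball $B_1 = B(y_1, c_0 \delta_1)$ lies in $B(y,\delta)$, and on it $\psi < -\frac{b \delta}{2}$. By (ii), $|\psi| = o(\delta)$ on $S_N^- \cap B(y,2 \delta)$. So for small $\delta$ every point of $B_1$ is further than $2 \delta_1$ from $S_N^-$. Every point of $B_1 \setminus R_{\delta_1}^u$ therefore has an unstable $\delta_1$-disc. This meets the stable disc of $\tilde{z}$, which contains a graph of radius $\delta_1$ centred at $y_1$. Hence $f = 1$ almost everywhere in $B_1 \setminus R_{\delta_1}^u$. But $\psi < 0$ on $B_1$, so $f = 0$ on all of $B_1$ except a volume $o(\delta^{2n})$. Thus $R_{\delta_1}^u$ covers at least half of $B_1$, and \eqref{eq:lower} follows.

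Finally, the area of $Y$ inside any ball of radius $\delta$ is at most $C \delta^{2n-1}$. By \eqref{eq:lower}, Fatou's lemma, and Fubini's theorem,
\[
c \,{\rm area}(Y) \le \liminf_{\delta \to 0} \frac{1}{\delta^{2n}} \int_Y |R_\delta \cap B(y,\delta)| \,dy
\le C \limsup_{\delta \to 0} \frac{|R_\delta|}{\delta} \le 2 C \ee.
\]
This is false for small $\ee$, which completes the proof.
\end{proof}

\section{Global ergodicity and the Bernoulli property}
\label{sec:global}

It remains to show that orbits that miss a cylinder cannot separate two labels. For the next lemma we allow all non-zero speeds, and let the label be independent of speed. Let $X$ be the set of interior points that have no neighbourhood on which the label is almost everywhere constant. It is closed in the set of interior points.

By Lemma \ref{le:flow}, between two interior points of an orbit the flow is a measure-preserving local homeomorphism that acts on labels by a fixed power of $F$. So if one interior point of an orbit belongs to $X$ then all do, and we say that the orbit belongs to $X$. By Proposition \ref{pr:local} no sufficient orbit belongs to $X$. In particular $X$ is null.

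\begin{lemma}
No admissible orbit belongs to $X$.
\label{le:sliding}
\end{lemma}

\begin{proof}
Suppose otherwise. Among the admissible orbits in $X$ choose one that misses as few cylinders as possible, and let $Z_i$ be a cylinder that it misses. It is then a product orbit $(z'(t),z''(t))$. For $\alpha \in \R$ let $O_\alpha$ be the product orbit $(z'(t - \alpha), z''(t))$.

If $O_\alpha$ stays in $\Omega$ then it does not touch $Z_i$. Indeed, near such a time $p_i$ would move uniformly within the unit disc while touching its boundary. This would force $v_{[i]} = 0$, and $x_i$ would be constant. So in this case $O_\alpha$ is an admissible billiard orbit in $\Omega$, and it misses exactly the same cylinders as $O_0$. Let
\[
I = \{ \alpha \in \R \,|\, O_\alpha \text{ stays in $\Omega$ and belongs to } X \}.
\]
This set contains $0$ and is closed. It does not contain $t''_1 - t'_1$, because for this value $O_\alpha$ passes through $x_i = L$, $x_{i+1} = 0$. We obtain a contradiction by showing that $I$ is open.

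Since all $O_\alpha$ with $\alpha \in I$ have the same minimality property, it suffices to work near $\alpha = 0$. Take an interior point of $O_0$. Nearby orbits are admissible and meet every cylinder that $O_0$ meets. So by minimality there is a neighbourhood $U$ of this point such that
\begin{equation}
\text{the orbit of every point of $X \cap U$ misses } Z_i.
\label{eq:minimal}
\end{equation}
In the first factor the velocity is non-zero. Thus we can write nearby points of this factor as
\[
\left( \bar{x} - \frac{\alpha \bar{v}}{\beta},\, \frac{\bar{v}}{\beta} \right),
\]
where $\bar{z} = (\bar{x},\bar{v})$ lies in a cross-section at fixed speed and $(\alpha,\beta)$ is near $(0,1)$. Take $U$ to be a box in the coordinates $(\alpha,\beta,\bar{z},z'')$.

Fix steady points $\bar{z}$ and $z''$, with hitting times $t'_k$ and $t''_l$, and consider the resulting $(\alpha,\beta)$-rectangle. On the line
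\begin{equation}
\alpha + \beta t'_k = t''_l
\label{eq:line}
\end{equation}
the product orbit passes through $x_i = L$, $x_{i+1} = 0$. The billiard orbit must therefore meet $Z_i$, so by \eqref{eq:minimal} this line avoids $X$. Outside $X$ the label has a locally constant version, and this version is constant along the part of \eqref{eq:line} in the rectangle.

Given $\beta_0$, steadiness allows us to choose $k,l \to \infty$ with $t''_l / t'_k \to \beta_0$. The lines \eqref{eq:line} then converge to the line $\beta = \beta_0$. Hence any two points of the rectangle that lie on $\beta = \beta_0$ and outside $X$ have the same label. Almost all $\bar{z}$ and $z''$ are steady and $X$ is null, so on $U$ the label agrees almost everywhere with a function that is independent of $\alpha$. Thus $X \cap U$ is a union of segments in the $\alpha$-direction. By \eqref{eq:minimal} the orbits through the segment containing our point are the product orbits $O_\alpha$. So all small $\alpha$ belong to $I$, as required.
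\end{proof}

\begin{proof}[Proof of Theorem \ref{th:map}]
For each $e \in \{ -1,1 \}^d$, the interior points with $e_j v_j > 0$ for all $j$ form a connected open set of admissible points. By Lemma \ref{le:sliding}, almost all of them have the same label, call it $\mathcal{B}_e$.

If $e$ and $\tilde{e}$ differ in one entry, then a positive measure of orbits pass from the first set to the second by one collision with a flat wall. Hence $F(\mathcal{B}_e) = \mathcal{B}_{\tilde{e}}$. Also, nearly tangential collisions near the middle of $Z_1$ change the sign of no component of $v$. Hence $F(\mathcal{B}_e) = \mathcal{B}_e$ for some $e$. Starting from this $e$ and changing one entry at a time, we find that all the $\mathcal{B}_e$ are equal.

Thus there is only one Bernoulli component. By (P3) a power of $F$ is Bernoulli, and therefore so is $F$, since roots of Bernoulli shifts are Bernoulli \cite{Or74}. The exponents are non-zero by Lemma \ref{le:hyperbolic}.
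\end{proof}

For the flow we use the contact form $\langle v,dx \rangle$ in the manner of Katok and Burns \cite{KaBu94}.

\begin{proof}[Proof of Theorem \ref{th:flow}]
The flow is ergodic by Theorem \ref{th:map}. Chernov and Haskell \cite{ChHa96} proved that a billiard flow with the regularity noted at the start of \S\ref{sec:manifolds}, non-zero exponents, and the K-property is Bernoulli. So it suffices to show that the Pinsker $\sigma$-algebra of $\Phi^1$ is trivial. This $\sigma$-algebra is generated by the tail $\sigma$-algebras of the partitions of $M$ by dyadic cubes, and for each partition the forward and backward tails agree up to null sets \cite{Ro67}. Let $g$ be the indicator function of a set in one of these tails.

Suppose $z, \tilde{z} \in \Sigma$ lie on a common stable disc, and let $a = -\int_z^{\tilde{z}} \langle v,dx \rangle$, where the integral is taken within the disc. The flow preserves $\langle v,dx \rangle$. So by (P1) the positions, velocities, and times of corresponding collisions of $z$ and $\Phi^a \tilde{z}$ approach one another exponentially. By the Borel--Cantelli lemma, almost every orbit of $\Phi^1$ approaches $\partial \Omega$ and the boundaries of the partition at most polynomially fast. Any orbit exponentially asymptotic to it therefore has the same itinerary eventually. Hence there is a null set $\mathcal{N} \subset \Sigma$ such that, if $z, \tilde{z} \notin \mathcal{N}$,
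\begin{equation}
g(\Phi^t z) = g(\Phi^{t+a} \tilde{z}) \quad \text{for almost all } t.
\label{eq:shift}
\end{equation}
The same holds for unstable discs.

By Lusin's theorem there is a set $\Lambda \subset \Sigma \setminus \mathcal{N}$ of positive volume on which stable and unstable discs of some fixed radius exist and vary continuously in the $C^1$ topology. Let $z_* \in \Lambda$ be a density point. Its two discs are transverse and Lagrangian, so they have tangent vectors $e^u$ and $e^s$ with $\omega(e^u,e^s) = 1$. Fix a small $\ee > 0$. For all small $\delta$ there is a positive measure of pairs $z, \tilde{z} \in \Lambda$ within $\ee \delta$ of $z_*$ and $z_* + \delta (e^u + e^s)$, respectively.

Curves in the four discs of such a pair form a loop that, after magnification by $\frac{1}{\delta}$, is close to the parallelogram spanned by $e^u$ and $e^s$. By Stokes' theorem the integral $\Delta$ of $\langle v,dx \rangle$ around this loop satisfies $\frac{1}{2} \delta^2 < |\Delta| < 2 \delta^2$. By Lemma \ref{le:Hopf}, for almost every pair all four vertices lie outside $\mathcal{N}$. Applying \eqref{eq:shift} to the four sides shows that $\Delta$ is a period of the function $t \mapsto g(\Phi^t z)$.

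The set of points for which this function has a non-zero period smaller than $2 \delta^2$ is flow-invariant and has positive measure, so it has full measure. Since $\delta$ is arbitrary, $g$ is essentially constant along almost every orbit. By ergodicity $g$ is constant, as required.
\end{proof}

\section{Discussion}
\label{sec:conc}

We have shown that the billiard map and flow of the convex table \eqref{eq:Omega} are Bernoulli in every dimension, Theorems \ref{th:map} and \ref{th:flow}. The central estimate is the convexity of the function $P$, Lemma \ref{le:convex}. In a semi-dispersing billiard the width of an unstable beam never decreases, and this is what makes the tail bound possible. In a convex table the beam repeatedly passes through focal points. The function $P$ restores monotonicity by replacing the squared width, along each chord of each disc, with its linear interpolant.

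The condition $L > 4$ ensures that a coordinate never lies in two of these discs at once. The table has the same faces and edges for all $L > 2$, and we have not determined whether the theorems hold for $2 < L \le 4$.

Our arguments give no rate of mixing. Correlations should not be expected to decay exponentially, because with probability of order $\frac{1}{t}$ a given coordinate moves so slowly that it has no collisions for a time $t$. It would be of interest to find the true rate and its dependence on $d$, in view of the interpretation of \eqref{eq:Omega} as a chain that conducts energy.

Finally, for $d \ge 3$ the table has corners as well as flat walls. The orthogonality of the corners was used throughout, so different ideas would be needed to treat higher-dimensional tables that are $C^1$, like the stadium, or strictly convex, like those of \cite{FaHa26}.

\end{document}
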